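\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{pro}{\sc Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\pl}{\partial}
\newcommand{\pv}{\partial_{\mathrm v}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ur}{{\underline r}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[H\"ormander's theorem for path-dependent SDEs]
{An elementary proof of H\"ormander's theorem\\ for path-dependent SDE\MakeLowercase{s}}
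\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohashi, Russo, and Shamarova showed that solutions to path-dependent SDEs have smooth
densities under a H\"ormander condition stated through vertical derivatives. Their proof
inverts the Jacobian in a Banach space and then applies rough path theory. We prove their
theorem, under slightly weaker assumptions, with neither tool. The $n\times n$ Jacobian with
respect to vertical perturbations is shown to have the flow property up to a small error.
This gives a one-step expansion in which the Lie brackets appear, and a moment inequality
for finitely many Brownian increments takes the place of Norris's lemma.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the regularity of the law of the $\R^n$-valued process given by the It\^o equation
\begin{equation}\label{sde}
X(t)=x_0+\int_0^t b(s,X^s,X(s))\,ds+\sum_{k=1}^d\int_0^t\sg_k(s,X^s,X(s))\,dB^k_s,
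\quad t\in[0,T].
\end{equation}
Here $B$ is a standard Brownian motion in $\R^d$, and the coefficients see the past through
the stopped path $X^s=X(s\wedge\cdot)$.

Kusuoka and Stroock \cite{KS} obtained smooth densities for uniformly elliptic equations of
this kind. Degenerate equations with special forms of memory were treated by Bell and
Mohammed \cite{BM}, Takeuchi \cite{T}, and Chhaibi and Ekren \cite{CE}. For coefficients that
are smooth on an $L_p$-type space of paths, $1<p<\frac32$, Ohashi, Russo, and Shamarova
\cite[Theorem 5.1]{ORS} proved the following analog of H\"ormander's theorem. If the iterated
Lie brackets of $\sg_1,\dots,\sg_d$, formed with vertical derivatives, span $\R^n$ at time
$\tau$ in a quantitative sense, then the Malliavin matrix of $X(\tau)$ has inverse moments of
all orders and $X(\tau)$ has a smooth density.

The only proof of this theorem that we know is the original one. Since the Jacobian of
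\eqref{sde} may be singular, that proof lifts the equation to a Banach space and constructs an
inverse Jacobian there by stochastic integration in spaces of $\gamma$-radonifying operators.
It then identifies the stochastic integrals with rough integrals, establishes a rough It\^o
formula with an additional Young integral, and concludes by a rough path version of Norris's
lemma.

We prove the full theorem with the Burkholder--Davis--Gundy (BDG) inequality, Gronwall's lemma,
and Taylor's formula, together with two textbook facts of the Malliavin calculus recalled in
Subsection \ref{ss-mal}. The same argument covers all $p\in(1,2)$ and does not require the drift
to be differentiable in time.

Let $J(t,s)$ be the $n\times n$ matrix describing the linearized response of $X(t)$ to a jump
of the path at time $s$. For an iterated bracket $V$, put $G_V(t)=J(\tau,t)V(t,X^t,X(t))$.
Everything rests on the expansion
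\begin{equation}\label{m-e}
G_V(t)-G_V(s)=\sum_{k=1}^d G_{[\sg_k,V]}(s)\,(B^k_t-B^k_s)+\OO\big(|t-s|^{1/p}\big),
\end{equation}
valid in a left neighborhood of $\tau$. The remainder is only estimated in moments, for fixed
$s$ and $t$. We do not need to realize $G_V$ as an integral or to control H\"older norms of its
paths, so it does not matter that $G_V$ anticipates the future. The proof has three ingredients.
\begin{itemize}
\item[1.] The flow identity $J(\tau,s)=J(\tau,t)J(t,s)$ fails only because the equation remembers
the perturbation on $[s,t)$. This piece of path has $L_p$-norm of order $(t-s)^{1/p}$, which is
negligible compared with a Brownian increment. Together with Taylor's formula, this gives \eqref{m-e}.
\item[2.] For any random vector $\eta$, however it depends on $B$, the moments of $\eta$ are bounded by
$h^{-1/2}$ times the moments of $(\eta,B_t-B_s)$, $|t-s|\le h$. The proof is a few lines long and uses
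only the $\chi^2$ distribution.
\item[3.] We run the induction over brackets directly on moments, with a random direction $z$ whose
length is the indicator of the event that the Malliavin matrix is nearly singular. The outcome is a bound on
all moments of this indicator, which is the required estimate.
\end{itemize}

Several ideas come from earlier work. The setting, the bracket condition, and the observation that
$t\mapsto\ind_{[t,T]}$ is $\frac1p$-H\"older in $L_p$ are those of \cite{ORS}. The induction over
brackets is classical; see \cite{N,H}. A finite-dimensional two-parameter Jacobian is used in
\cite{CE} for discrete delays, where the flow identity is exact on short intervals, and
inversion of the Jacobian is avoided for SPDEs in \cite{MP,HM,GH}. Formula \eqref{m-e} has the shape
of Gubinelli's controlled paths \cite{G}; remainders measured in moments are used, for instance, in
\cite{BCN}. Closest to our second ingredient is the work of Hairer and Pillai \cite{HP}. Our
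inequality is a fixed-time, fixed-scale counterpart of their H\"older roughness, and we choose the
scale as in their Proposition 1. Fixing the time and the scale is what allows an elementary proof, by a
device familiar from random matrix theory \cite{RV}: measuring the distance from one column to the span of the others.

Section \ref{s2} contains the assumptions and a Taylor expansion of the brackets along the solution.
Section \ref{s3} deals with the matrix $J$, and Section \ref{s4} with expansion \eqref{m-e}
(Theorem \ref{thm1}). The smoothness of the density (Theorem \ref{thm2}) is proved in Section \ref{s5}.
No result of \cite{ORS} is used.

\section{The SDE \eqref{sde} and its coefficients}\label{s2}

\subsection{Notation}
Fix $\tau\in(0,T]$, $x_0\in\R^n$, and $p\in(1,2)$, and put $\beta=\frac1p\in(\frac12,1)$. The measure $\mu$ on
$[0,T]$ is the sum of Lebesgue measure and a finite positive singular Borel measure $\mu_s$. We use the spaces
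\[
\mc E_p=L_p([0,T]\to\R^n,\mu)\oplus\R^n,\qquad \mc H=\mc E_2,\qquad \mc E=\mathrm C([0,T],\R^n)\oplus\R^n,
\]
where the squared norm of a pair is the sum of the squared norms of its components.
The imbeddings $\mc E\subset\mc H\subset\mc E_p$ are continuous and dense. The symbol $\|\cdot\|$ stands for the
norm of $\mc E_p$ or of a multilinear map on $\mc E_p$, and $\pl_x$ for the Fr\'echet derivative in $\mc E_p$.
For a c\`adl\`ag path $y:[0,T]\to\R^n$, we set
\[
y^t=y(t\wedge\cdot),\qquad y_t=(y^t,y(t))\in\mc E_p,\qquad\text{so that}\quad \|y_t\|\le C\sup_{[0,t]}|y|.
\]
The Brownian motion is an exception: $B_t$ is its value at $t$, and $\delta B_{s,t}=B_t-B_s$.
Its completed filtration is $(\mc F_t)$. With $\sg_0=b$ and $B^0_t=t$, equation \eqref{sde} reads
$dX(t)=\sum_{k=0}^d\sg_k(t,X_t)\,dB^k_t$. The matrix with columns $\sg_1,\dots,\sg_d$ is denoted by $\sg$.

Let $\|\cdot\|_q$ be the norm of $L_q(\Omega)$. Suppose a random element $F$ of a normed space and a
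deterministic number $\rho\ge0$ depend on some parameters (times, a mesh, a number $\eps$). We write
\[
F=\OO(\rho)\qquad\text{if}\qquad \|F\|_q\le C_q\,\rho\quad\text{for every } q\in[2,\infty),
\]
with $C_q$ independent of the parameters. By the Cauchy--Schwarz inequality,
$\OO(\rho)\,\OO(\rho')=\OO(\rho\rho')$, whatever the dependence between the factors.
If $F$ is progressively measurable and $F(r)=\OO(\rho)$ for $r\in[s,t]$, the Minkowski and BDG inequalities give
\begin{equation}\label{rules}
\int_s^tF(r)\,dr=\OO\big(\rho\,(t-s)\big),\qquad
\int_s^tF(r)\,dB^k_r=\OO\big(\rho\,(t-s)^{1/2}\big),\quad 1\le k\le d.
\end{equation}

\subsection{Standing assumptions}
We say that a function of $(t,x)$ has \emph{polynomial growth} if, for $x\in\mc E$, its norm is at most
$C(1+\|x\|_{\mc E})^m$ with $C$ and $m$ independent of $(t,x)$.
\begin{itemize}
\item[\bf(A1)] For $0\le k\le d$, the map $\sg_k:[0,T]\times\mc E_p\to\R^n$ is continuous on $[0,T]\times\mc E$ and has
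Fr\'echet derivatives of all orders in $x\in\mc E_p$. The derivative $\pl_x\sg_k$ is bounded, and
$\pl^l_x\sg_k$ has polynomial growth for each $l\ge2$.
\item[\bf(A2)] For some $\tau_0\in[0,\tau)$, the support of $\mu_s$ does not meet $[\tau_0,\tau)$. We put $I=[\tau_0,\tau]$.
\item[\bf(A3)] For $1\le k\le d$, $l\ge0$, and $x\in\mc E$, the map $t\mapsto\pl^l_x\sg_k(t,x)$ is differentiable on $I$.
\item[\bf(A4)] Each of these time derivatives has polynomial growth for $t\in I$.
\end{itemize}

\begin{rem}\label{rem1}
The assumptions with the same labels in \cite{ORS} imply these. They additionally require
$p<\frac32$, continuity of the derivatives, and the validity of (A3)--(A4) for $b$.
\end{rem}

Assumptions (A1)--(A4) are in force from now on. The coefficients are Lipschitz in $x$ and of linear growth,
uniformly in $t$. Hence \eqref{sde} has a unique solution, and
\begin{equation}\label{X}
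\sup_{[0,T]}|X|=\OO(1),\qquad \sup_{r\in[s,t]}|X(r)-X(s)|=\OO\big((t-s)^{1/2}\big).
\end{equation}
We also note that
\begin{equation}\label{cont}
(t,x,x')\mapsto\pl_x\sg_k(t,x)x'\quad\text{is continuous on }[0,T]\times\mc E\times\mc E_p,\quad 0\le k\le d.
\end{equation}
Indeed, for fixed $x'\in\mc E$, the bound on $\pl_x^2\sg_k$ makes this function a locally uniform limit of continuous
difference quotients. The claim follows because $\mc E$ is dense and $\pl_x\sg_k$ is bounded.

\subsection{Vertical derivatives and Lie brackets}
Define $\iota_t:\R^n\to\mc E_p$ by $\iota_tv=(\ind_{[t,T]}v,v)$; these operators are uniformly bounded.
The vertical derivative of a map $V(t,x)$, that is, its derivative in the directions $\iota_tv$, and the Lie bracket are
\[
\pv V(t,x)=\pl_xV(t,x)\,\iota_t,\qquad [U,V]=(\pv V)\,U-(\pv U)\,V.
\]
As in \cite{ORS}, let
\[
\Sigma_0=\{\sg_1,\dots,\sg_d\},\qquad \Sigma_{j+1}=\{[\sg_k,V]:\ 1\le k\le d,\ V\in\Sigma_j\},
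\]
and put $\Sigma=\bigcup_{j\ge0}\Sigma_j$. Along the solution, we abbreviate $V(t,X_t)$ to $V(t)$ and $\pv V(t,X_t)$ to $\pv V(t)$.

Assumption (A2) enters only through the following observation. Let $s\le t$ be in $I$, and let the path $y$
vanish on $[0,s)$. Then $y_t-\iota_ty(t)=(\ind_{[s,t)}y,0)$ and $\mu[s,t)=t-s$, whence
\begin{equation}\label{mem}
\|y_t-\iota_ty(t)\|\le(t-s)^\beta\sup_{[s,t]}|y|,\qquad\qquad \|\iota_t-\iota_s\|\le(t-s)^\beta.
\end{equation}
The second inequality is the case $y=\ind_{[s,T]}v$ of the first.

\begin{lem}\label{lemV}
Let $V\in\Sigma$, let $s\le t$ be in $I$, and put $h=t-s$. Then, for $l=0,1$,
\begin{equation}\label{V1}
\pl^l_xV(t,X_t)=\OO(1),\qquad \pl^l_xV(t,X_t)-\pl^l_xV(s,X_s)=\OO(h^{1/2}).
\end{equation}
Moreover,
\begin{equation}\label{V2}
V(t)=V(s)+\sum_{k=1}^d\pv V(s)\,\sg_k(s)\,\delta B^k_{s,t}+\OO(h^\beta).
\end{equation}
\end{lem}

\begin{proof}
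Consider the vector- or matrix-valued maps $U$ on $I\times\mc E_p$ that are smooth in $x$ and such that, for every $l\ge0$,
there are $C,m$ with
\begin{equation}\label{reg}
\|\pl^l_xU(r,x)\|+\frac{\|\pl^l_xU(r,x)-\pl^l_xU(r',x)\|}{|r-r'|^\beta}\le C(1+\|x\|_{\mc E})^m
\end{equation}
for all $x\in\mc E$ and $r\ne r'$ in $I$. This class contains $\Sigma_0$ by (A1), (A3), and (A4). It is stable under sums and
products by the Leibniz rule, and under $\pv$ by the second inequality in \eqref{mem}. Therefore it contains $\Sigma$.

The segment joining $X_s$ and $X_t$ lies in a ball of $\mc E$ of radius $C\sup|X|=\OO(1)$ about the origin, and
$X_t-X_s=\OO(h^{1/2})$ by \eqref{X}. So \eqref{reg} and the mean value inequality give \eqref{V1}, while \eqref{reg} and Taylor's formula give
\begin{equation}\label{tay}
V(t)=V(s,X_t)+\OO(h^\beta)=V(s)+\pl_xV(s,X_s)(X_t-X_s)+\OO(h^\beta).
\end{equation}
By \eqref{rules} and \eqref{V1} for $\sg_k$, we have $X(t)-X(s)=\sg(s)\,\delta B_{s,t}+\OO(h)$.
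Applying \eqref{mem} to $y=X-X^s$, we get
\[
X_t-X_s=\iota_t\big(X(t)-X(s)\big)+\OO(h^\beta)=\iota_s\,\sg(s)\,\delta B_{s,t}+\OO(h^\beta).
\]
Substitution into \eqref{tay} yields \eqref{V2}.
\end{proof}

\section{Approximate flow property of the Jacobian}\label{s3}

\subsection{The linearized equation}
The operators $A_k(r)=\pl_x\sg_k(r,X_r)$, $0\le k\le d$, are bounded by a deterministic constant. Let
$s\in[0,T]$, and let $f$ be a continuous adapted $\R^n$-valued process on $[s,T]$ with $\sup|f|=\OO(1)$.
Consider the equation in $\R^n$
\begin{equation}\label{lin}
y=0\ \text{ on }[0,s),\qquad y(t)=f(t)+\sum_{k=0}^d\int_s^tA_k(r)\,y_r\,dB^k_r,\quad t\in[s,T].
\end{equation}
Since $|A_k(r)y_r|\le C\sup_{[s,r]}|y|$, Picard iteration gives a unique solution. The BDG inequality and Gronwall's lemma
give the first of the following bounds, and the BDG inequality then gives the second:
\begin{equation}\label{y}
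\sup_{[s,T]}|y|=\OO(1),\qquad \sup_{[s,t]}|y-f|=\OO\big((t-s)^{1/2}\big).
\end{equation}
Define the $n\times n$ matrices $J(t,s)$ by requiring that, for each $v\in\R^n$, the process $J(\cdot,s)v$
solve \eqref{lin} with $f\equiv v$. By linearity, this remains true for $\mc F_s$-measurable $v=\OO(1)$.
Note that $J(s,s)=\Id$ and $J(t,s)=\OO(1)$.

\begin{lem}\label{lemJ}
For $s\le t$ in $I$,
\[
J(t,s)=\Id+\sum_{k=1}^d\pv\sg_k(s)\,\delta B^k_{s,t}+\OO(t-s).
\]
\end{lem}

\begin{proof}
Fix $v\in\R^n$, and put $y=J(\cdot,s)v$ and $h=t-s$. For $r\in[s,t]$, \eqref{y} gives
$\|y_r-\iota_sv\|\le C\sup_{[s,t]}|y-v|=\OO(h^{1/2})$. For $k\ge1$, \eqref{V1} gives $A_k(r)-A_k(s)=\OO(h^{1/2})$, so
$A_k(r)y_r=\pv\sg_k(s)v+\OO(h^{1/2})$. Also, $A_0(r)y_r=\OO(1)$. Now integrate, using \eqref{rules}.
\end{proof}

\subsection{Discarding the recent past}
The next lemma bounds the error made by restarting \eqref{lin} at time $t$ from the value $y(t)$ alone.

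\begin{lem}\label{lemR}
Let $s\le t$ be in $I$, and let $y$ solve \eqref{lin}, where $\sup|f|=\OO(1)$ and $f$ is constant on $[t,T]$. Then
\[
y(\tau)=J(\tau,t)\,y(t)+\OO\big((t-s)^\beta\big).
\]
In particular,
\begin{equation}\label{flow}
J(\tau,s)=J(\tau,t)\,J(t,s)+\OO\big((t-s)^\beta\big).
\end{equation}
\end{lem}

\begin{proof}
Put $w=y-J(\cdot,t)y(t)$. Then $w(t)=0$, and $w_t=y_t-\iota_ty(t)=\OO((t-s)^\beta)$ by \eqref{mem} and \eqref{y}.
For $r\ge t$,
\[
w(r)=\sum_{k=0}^d\int_t^rA_k(r')\,w_{r'}\,dB^k_{r'},\qquad \|w_r\|\le\|w_t\|+C\sup_{[t,r]}|w|.
\]
By the BDG inequality, the bounded function $\phi(r)=\E\sup_{[t,r]}|w|^q$, $q\ge2$, satisfies
\[
\phi(r)\le C_q(t-s)^{\beta q}+C_q\int_t^r\phi(r')\,dr'.
\]
Gronwall's lemma gives $w(\tau)=\OO((t-s)^\beta)$. For \eqref{flow}, take $f\equiv v$.
\end{proof}

\section{Deriving expansion \eqref{m-e}}\label{s4}

For $V\in\Sigma$ and $t\in I$, let $G_V(t)=J(\tau,t)V(t)$. Thus $G_V(t)=\OO(1)$ and $G_V(\tau)=V(\tau,X_\tau)$.

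\begin{thm}\label{thm1}
Assume (A1)--(A4), and let $V\in\Sigma$. Then \eqref{m-e} holds for all $s,t\in I$, in either order.
In particular, $G_V(t)-G_V(s)=\OO(|t-s|^{1/2})$.
\end{thm}

\begin{proof}
Let $s\le t$ and $h=t-s$. Using first \eqref{flow}, and then \eqref{V2} and Lemma \ref{lemJ}, we find
\begin{align*}
G_V(t)-G_V(s)&=J(\tau,t)\big(V(t)-J(t,s)V(s)\big)+\OO(h^\beta)\\
&=\sum_{k=1}^dJ(\tau,t)\big(\pv V(s)\,\sg_k(s)-\pv\sg_k(s)\,V(s)\big)\,\delta B^k_{s,t}+\OO(h^\beta).
\end{align*}
The coefficient of $\delta B^k_{s,t}$ is $J(\tau,t)[\sg_k,V](s)$. It equals $G_{[\sg_k,V]}(s)+\OO(h^{1/2})$, because
$J(\tau,t)-J(\tau,s)=\OO(h^{1/2})$ by \eqref{flow} and Lemma \ref{lemJ}. It also equals
$G_{[\sg_k,V]}(t)+\OO(h^{1/2})$, by \eqref{V1}. Since $\OO(h^{1/2})\,\delta B^k_{s,t}=\OO(h)$, the first expression gives
\eqref{m-e}, and the second gives \eqref{m-e} with $s$ and $t$ exchanged.
\end{proof}

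\section{Smoothness of the density under H\"ormander's condition}\label{s5}

\subsection{Malliavin differentiability}\label{ss-mal}
Let $H=L_2([0,T],\R^d)$. We use the usual notation $D$, $\DD^{l,q}$, $\DD^\infty$ of \cite{Nu}, write $D^{(l)}$ for the
$l$-th derivative, and put $D_uF=\sum_{k=1}^d\int_0^TD^k_rF\,u^k(r)\,dr$ for $u\in H$. The Malliavin matrix of an
$\R^n$-valued $F$ is the symmetric matrix $\gamma$ with
\begin{equation}\label{gam}
(\gamma z,z)=\sum_{k=1}^d\int_0^T(z,D^k_rF)^2\,dr,\qquad z\in\R^n.
\end{equation}
We rely on two standard facts.
\begin{itemize}
\item[(M1)] If $F_m\to F$ in $L_2(\Omega)$ and $(F_m)$ is bounded in every $\DD^{l,q}$, then $F\in\DD^\infty$ and
$DF_m\to DF$ weakly in $L_2(\Omega;H)$ \cite[Lemmas 1.2.3 and 1.5.3]{Nu}.
\item[(M2)] If $F\in\DD^\infty(\R^n)$ and $(\det\gamma)^{-1}$ has finite moments of all orders, then $F$ has a
$\mathrm C^\infty$ density \cite[Theorem 2.1.4]{Nu}.
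\end{itemize}
The next proposition is unrelated to the bracket condition, and statements of this type go back to \cite{KS}.
We include the routine proof so that it can be checked under (A1).

\begin{pro}\label{proD}
We have $X(\tau)\in\DD^\infty(\R^n)$. For $u\in H$, $D_uX(\tau)=y(\tau)$, where $y$ solves \eqref{lin} with $s=0$ and
$f(t)=\int_0^t\sg(r,X_r)u(r)\,dr$.
\end{pro}

\begin{proof}
For $m\ge1$, put $t_i=iT/m$ and $\Delta^k_i=B^k_{t_{i+1}}-B^k_{t_i}$. Let $\xi$ be the Euler approximation, affine between the grid points:
\begin{equation}\label{eul}
\xi(t_j)=x_0+\sum_{i<j}\sum_{k=0}^dS_{k,i}\,\Delta^k_i,\qquad S_{k,i}=\sg_k(t_i,\xi_{t_i}).
\end{equation}
Since $\xi_{t_i}\in\mc E$ is a linear function of $\xi(t_0),\dots,\xi(t_i)$, (A1) shows that $\xi(t_j)$ is a smooth function of the
$\Delta^k_i$, $i<j$, all of whose derivatives grow at most polynomially. Hence $\xi(t)\in\DD^\infty(\R^n)$ for all $t$.

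\emph{Bounds uniform in $m$.} For $q\ge2$, $0\le k\le d$, and $\mc F_{t_i}$-measurable $F_i$ with values in a Hilbert space, the BDG
inequality (for $k=0$, the Cauchy--Schwarz inequality) gives
\begin{equation}\label{bdg}
\Big\|\max_{j'\le j}\Big|\sum_{i<j'}F_i\,\Delta^k_i\Big|\,\Big\|_q^2\le\frac{C_q}m\sum_{i<j}\|F_i\|_q^2.
\end{equation}
With the discrete Gronwall lemma, this yields $\sup|\xi|=\OO(1)$. Consequently $\pl_x^a\sg_k(t_i,\xi_{t_i})=\OO(1)$ for each $a\ge0$.

We show by induction on $l$ that $D^{(l)}\xi_{t_i}=\OO(1)$ in $H^{\otimes l}\otimes\mc H$ and $D^{(l)}S_{k,i}=\OO(1)$ in
$H^{\otimes l}\otimes\R^n$. The case $l=0$ has just been treated. Let $l\ge1$ and
$\phi_j=\max_{i\le j}\|D^{(l)}\xi(t_i)\|_q^2$. Minkowski's inequality gives $\|D^{(l)}\xi_{t_i}\|_q^2\le C\phi_i$.
By the chain rule, $D^{(l)}S_{k,i}$ is $\pl_x\sg_k(t_i,\xi_{t_i})D^{(l)}\xi_{t_i}$ plus finitely many terms in which a higher derivative of
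$\sg_k$ acts on derivatives of $\xi_{t_i}$ of order less than $l$. These terms are $\OO(1)$, as $\mc H\subset\mc E_p$. So
$\|D^{(l)}S_{k,i}\|_q^2\le C(1+\phi_i)$.

Now apply $D^{(l)}$ to \eqref{eul}. Besides the sums $\sum_{i<j}(D^{(l)}S_{k,i})\Delta^k_i$, we obtain, for each $k\ge1$, $l$ sums
which are $\sum_{i<j}D^{(l-1)}S_{k,i}\otimes D\Delta^k_i$ up to the order of the tensor factors. The latter are $\OO(1)$, because the
$D\Delta^k_i$ are orthogonal in $H$ with squared norm $T/m$. By \eqref{bdg}, $\phi_j\le C+\frac Cm\sum_{i<j}\phi_i$.
Hence $\phi_m\le C$, which completes the induction. In particular, $\xi(\tau)$ is bounded in every $\DD^{l,q}$.

\emph{Convergence.} Let $\ur$ be the last grid point not exceeding $r$, and let $\bar X$, $\bar y$ be the piecewise affine
interpolations of $X$, $y$ on the grid. Subtract \eqref{sde} from \eqref{eul}. The Lipschitz property, Doob's inequality, and Gronwall's lemma give
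\[
\E\sup|\xi-\bar X|^2\le C\sum_{k=0}^d\E\int_0^T|\sg_k(\ur,\bar X_\ur)-\sg_k(r,X_r)|^2\,dr,
\]
and the right-hand side tends to $0$ as $m\to\infty$ by continuity and dominated convergence. The piecewise affine process
$\zeta=D_u\xi$ satisfies
\[
\zeta(t_j)=\int_0^{t_j}\sg(\ur,\xi_\ur)u(r)\,dr+\sum_{k=0}^d\int_0^{t_j}\pl_x\sg_k(\ur,\xi_\ur)\,\zeta_\ur\,dB^k_r.
\]
Subtracting \eqref{lin}, we obtain in the same way
\begin{multline*}
\E\sup|\zeta-\bar y|^2\le C\,\E\int_0^T|\sg(\ur,\xi_\ur)-\sg(r,X_r)|^2\,dr\\
+C\sum_{k=0}^d\E\int_0^T|\pl_x\sg_k(\ur,\xi_\ur)\,\bar y_\ur-A_k(r)\,y_r|^2\,dr.
\end{multline*}
The first term tends to $0$ by the preceding estimate and the Lipschitz property. In the second, the integrands tend to $0$ in
probability by \eqref{cont} and are dominated by $C\sup|y|^2$. Thus $\xi(\tau)\to X(\tau)$ and $D_u\xi(\tau)\to y(\tau)$ in
$L_2(\Omega)$, and (M1) finishes the proof.
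\end{proof}

\subsection{H\"ormander's condition}
We impose the bracket condition in the following form.
\begin{itemize}
\item[\bf(A5)] There are an integer $N\ge0$ and a random variable $\Theta>0$, with $\E\,\Theta^{-q}<\infty$ for all $q\ge1$, such that
\[
\inf_{|z|=1}\sum_{j=0}^N\sum_{V\in\Sigma_j}\big(z,V(\tau,X_\tau)\big)^2\ge\Theta\qquad\text{a.s.}
\]
\end{itemize}

\begin{rem}
In \cite{ORS}, the sum starts from $j=1$ and is bounded below by $\theta_\tau(x_\tau)>0$ along every continuous path $x$ issued from $x_0$,
where $\E\,\theta_\tau(X_\tau)^{-q}\le C\,\Phi(\tau,x_0)^q$ for all $q\ge1$. That assumption implies (A5) with $\Theta=\theta_\tau(X_\tau)$.
In view of Remark \ref{rem1}, the theorem below contains \cite[Theorem 5.1]{ORS}.
\end{rem}

\subsection{Smoothness of the density}

\begin{thm}\label{thm2}
Assume (A1)--(A5), and let $\gamma_\tau$ be the Malliavin matrix of $X(\tau)$. For every $q\ge1$, there is a constant $C(x_0,\tau,q)$ such that
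\begin{equation}\label{main}
\PP\Big\{\inf_{|z|=1}(\gamma_\tau z,z)\le\eps\Big\}\le C(x_0,\tau,q)\,\eps^q\qquad\text{for all }\eps>0.
\end{equation}
Furthermore, the law of $X(\tau)$ has a $\mathrm C^\infty$ density with respect to Lebesgue measure.
\end{thm}

Lemma \ref{lem0} will start the induction over brackets, and Lemma \ref{lemG} will carry it on. Put
$\ell=(\tau-\tau_0)/2$. If $s\in I$ and $0<h\le\ell$, then $I$ contains an interval of length $h$ with $s$ as an endpoint.

\begin{lem}\label{lem0}
Let $[s,t]\subset I$, $h=t-s>0$, $s'\in[s,t]$, and $1\le k\le d$. Then
\[
G_{\sg_k}(s')=\frac1h\int_s^tD^k_rX(\tau)\,dr+\OO(h^{1/2}).
\]
\end{lem}

\begin{proof}
Apply Proposition \ref{proD} with $u=h^{-1}\ind_{[s,t]}e_k$, where $e_k$ is the $k$-th basis vector of $\R^d$.
The corresponding $y$ vanishes on $[0,s]$ by uniqueness. So the average in the statement is $y(\tau)$, where $y$ solves \eqref{lin}
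from time $s$ with $f(r)=h^{-1}\int_s^{r\wedge t}\sg_k(r')\,dr'$. This $f$ is constant on $[t,T]$, and $\sup|f|=\OO(1)$ by \eqref{X}.
By \eqref{y} and \eqref{V1},
\[
y(t)=f(t)+\OO(h^{1/2})=\sg_k(t)+\OO(h^{1/2}).
\]
Lemma \ref{lemR} now gives $y(\tau)=G_{\sg_k}(t)+\OO(h^{1/2})$, and Theorem \ref{thm1} allows us to replace $t$ by $s'$.
\end{proof}

\begin{lem}\label{lemG}
Let $s\in I$, $0<h\le\ell$, and $q\ge1$. For every $\R^d$-valued random variable $\eta$, with no restriction on its dependence on $B$,
\[
\|\eta\|_q\le C(q,d)\,h^{-1/2}\sup_{t\in I,\ |t-s|\le h}\|(\eta,B_t-B_s)\|_{2q}.
\]
\end{lem}

\begin{proof}
Fix an integer $M\ge d+2q$. Take an interval of length $h$ in $I$ with endpoint $s$, and divide it into $M$ equal parts by
$s_0<\dots<s_M$. The $M\times d$ matrix
\[
\Xi_{ik}=(M/h)^{1/2}\,(B^k_{s_i}-B^k_{s_{i-1}})
\]
has independent standard Gaussian entries. Let $\rho_k$ be the distance from its $k$-th column to the span of the other columns.
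This span is independent of the $k$-th column and a.s.\ has dimension $d-1$. So $\rho_k^2$ has the $\chi^2$ distribution with
$M-d+1>2q$ degrees of freedom, and $\|\rho_k^{-1}\|_{2q}$ is a finite constant.

The vector $\Xi\eta$ is $\eta_k$ times the $k$-th column plus an element of that span. Hence $|\eta_k|\,\rho_k\le|\Xi\eta|$ pointwise, and
\[
\|\eta_k\|_q\le\|\rho_k^{-1}\|_{2q}\,\|\Xi\eta\|_{2q}.
\]
Finally, the $i$-th entry of $\Xi\eta$ is $(M/h)^{1/2}\big[(\eta,B_{s_i}-B_s)-(\eta,B_{s_{i-1}}-B_s)\big]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $\eps\le1$. Let $\Omega_\eps$ be the event in \eqref{main}. On $\Omega_\eps$, let $z$ be the first term of a fixed
dense sequence in the unit sphere for which $(\gamma_\tau z,z)<2\eps$; outside $\Omega_\eps$, let $z=0$. Then $z$ is a random vector with
\begin{equation}\label{z}
|z|=\ind_{\Omega_\eps},\qquad (\gamma_\tau z,z)\le2\eps.
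\end{equation}
Put $g_V(s)=(z,G_V(s))$ and $a_j=\frac14\big(1-\frac p2\big)^j>0$. We claim that, for each $j\ge0$ and $V\in\Sigma_j$,
\begin{equation}\label{ind}
g_V(s)=\OO(\eps^{a_j})\qquad\text{uniformly in } s\in I\text{ and }\eps\in(0,1].
\end{equation}

Let $j=0$. Apply Lemma \ref{lem0} on an interval of length $h\le\ell$ containing $s$. By the Cauchy--Schwarz inequality, \eqref{gam}, and \eqref{z},
\[
|g_{\sg_k}(s)|\le(2\eps/h)^{1/2}+\OO(h^{1/2}).
\]
The choice $h=\ell\eps^{1/2}$ gives \eqref{ind}.

Suppose \eqref{ind} holds for $V\in\Sigma_j$. Let $\eta$ be the vector with components $g_{[\sg_k,V]}(s)$, $1\le k\le d$, and take
$h=\ell\eps^{pa_j}$, so that $h^\beta=\ell^\beta\eps^{a_j}$. Since $|z|\le1$, Theorem \ref{thm1} shows that, for $t\in I$ with $|t-s|\le h$,
\[
(\eta,B_t-B_s)=g_V(t)-g_V(s)+\OO(h^\beta)=\OO(\eps^{a_j}).
\]
By Lemma \ref{lemG}, $\eta=\OO(h^{-1/2}\eps^{a_j})=\OO(\eps^{a_{j+1}})$. This proves \eqref{ind} for all $j$.

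At $s=\tau$, we have $g_V(\tau)=(z,V(\tau,X_\tau))$. Therefore (A5), \eqref{z}, and \eqref{ind} give
\[
\ind_{\Omega_\eps}=|z|^2\le\Theta^{-1}\sum_{j=0}^N\sum_{V\in\Sigma_j}g_V(\tau)^2=\OO(\eps^{2a_N}).
\]
Taking $q$-th moments, we get $\PP(\Omega_\eps)\le C_q\,\eps^{2a_Nq}$ for every $q\ge2$. As $a_N>0$ does not depend on $q$, this is \eqref{main}.

It follows that the smallest eigenvalue of $\gamma_\tau$, and hence $\det\gamma_\tau$, has inverse moments of all orders.
By Proposition \ref{proD} and (M2), $X(\tau)$ has a smooth density.
\end{proof}

\end{document}
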